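\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Orbit closures up to dimension zero]{Orbit closures of maximal tori up to dimension zero and values of decomposable forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a semisimple group over a number field $K$, split at every place of a finite set $\cS$ with $\#\cS\ge2$, and let $T$ be a maximal split torus of $\G(K_\cS)$. We prove that a closed $T$-invariant subset of an $\cS$-arithmetic quotient either has transversal dimension zero or contains a finite volume orbit of a non-compact semisimple group. Nothing is assumed about boundedness or escape of mass. For $\G=\mathbf{SL}_n$ and $K$ not a CM-field, we deduce that the closure of every $T$-orbit is homogeneous up to a factor of dimension zero. Moreover, off countably many closed orbits of reductive subgroups, the non-dense $T$-orbits form a set of transversal dimension zero. It follows that Tomanov's conjecture on the values of decomposable forms holds outside a set of Hausdorff dimension zero.
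\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $\cS$ a finite set of its places which includes all archimedean places. Write $\OO$ for the ring of $\cS$-integers and $K_\cS=\prod_{v\in\cS}K_v$. Except in \S8.1, we assume that
$$\#\cS\ge2,$$
that is, that $\OO^*$ is infinite. Let $\G$ be a connected semisimple $K$-group which splits over $K_v$ for each $v\in\cS$. Put $G_v=\G(K_v)$, $G=\prod_{v\in\cS}G_v$ and $X=G/\Gamma$, where $\Gamma\subset\G(K)$ is $\cS$-arithmetic. We study the action on $X$ of $T=\prod_{v\in\cS} T_v$, where $T_v$ is a maximal split torus of $G_v$.

Margulis \cite[Conjecture 1]{M} conjectured that the orbit closures of such an action are homogeneous in the absence of rank one factors. Counterexamples were found by Maucourant \cite{Mau} for non-maximal tori, and by Shapira \cite{Sh}, Lindenstrauss and Shapira \cite{LS} and Tomanov \cite{T13} for maximal ones. In \cite{T}, Tomanov analyzed the locally divergent orbits, those for which every $T_v$-orbit diverges. If $\#\cS=2$, their closures are finite unions of orbits. If $\#\cS>2$ and $K$ is not a CM-field, their closures lie between closed orbits of two reductive groups, and are homogeneous when $\G=\mathbf{SL}_n$. In our setting there are only countably many locally divergent orbits. This leaves the question of how much of the conjecture survives for arbitrary orbits.

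For \emph{bounded} orbits, measure rigidity gives an answer in terms of dimension. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the bounded orbits of the diagonal group in $\SL_n(\R)/\SL_n(\Z)$, $n\ge3$, form a set of transversal dimension zero; see \cite{EK} for the $\cS$-adic setting. The argument does not apply to \emph{non-dense} orbits, because measures of large entropy can lose all their mass in the limit \cite{Ka}. Earlier approaches either assume that mass does not escape, as in \cite{Shi}, or control the escape for sets of large dimension, as in \cite{ST, Ki}. We show that for $\#\cS\ge2$ any positive dimension suffices.

Let $L\supset T$ be a closed subgroup of $G$. We call a closed $L$-invariant set $Y\subset X$ \emph{thin over $L$} if, for every $x\in X$ and every compact $\Omega\subset G$, the image of $\{g\in\Omega:gx\in Y\}$ in $L\backslash G$ has upper box dimension zero. \emph{Thin} means thin over $T$.

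\begin{thm}\label{A}
Let $Y\subset X$ be closed and $T$-invariant. Then either $Y$ is thin, or $Y$ contains a closed orbit of finite volume of a non-compact semisimple subgroup of $G$.

If $K$ is not a CM-field, this subgroup can be chosen conjugate to a finite index subgroup of $\h(K_\cS)$, where $\h$ is a semisimple $K$-subgroup of $\G$ isotropic over every $K_v$, $v\in\cS$.
\end{thm}

Now let $\G=\mathbf{SL}_n$, $n\ge2$, and let $T$ be the diagonal group. A \emph{block subgroup} of $G_v$ is a product of groups $\SL(K_v^B)$, where $B$ runs over a possibly empty family of disjoint subsets of $\{1,\dots,n\}$ with $\#B\ge2$. A block subgroup of $G$ is a product of block subgroups of the $G_v$.

\begin{thm}\label{B}
Let $\G=\mathbf{SL}_n$ and suppose that $K$ is not a CM-field. For every $x\in X$ there is a block subgroup $H$ such that $Hx$ is closed of finite volume, and $\overline{Tx}$ is $H$-invariant and thin over $TH$. In particular, $\overline{Tx}$ has the same Hausdorff dimension as the group $TH$.
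\end{thm}

For $x=g\Gamma$ consider the algebra
$$E(g)=\{e\in \mathrm{M}_n(K): geg^{-1}\text{ is diagonal in }\mathrm{M}_n(K_\cS)\}.$$
We call $x$ \emph{primitive} if $E(g)=K$. Otherwise $Tx$ lies in the closed orbit $g\mathcal Z_G(E(g))\Gamma/\Gamma$ of a proper reductive subgroup. There are countably many such orbits. Up to dimension zero, they are the only obstruction to density.

\begin{thm}\label{C}
Let $\G=\mathbf{SL}_n$ and suppose that $K$ is not a CM-field.
\begin{enumerate}
\item[(a)] A closed $T$-invariant set in which the primitive points are dense is either thin or equal to $X$.
\item[(b)] The primitive points with non-dense $T$-orbit lie in a countable union of thin sets.
\end{enumerate}
\end{thm}

To our knowledge, this is new already for Hilbert modular surfaces and for $\Gamma=\SL_2(\Z[1/p])$.

Consider next a form $f=l_1\cdots l_m$, where $l_1,\dots,l_m$ are linear forms in $n$ variables over $K_\cS$ which are linearly independent over each $K_v$. Tomanov \cite[Conjecture 1]{T} conjectured that $f(\OO^n)$ is dense in $K_\cS$ if $\#\cS>2$, $K$ is not a CM-field and $f$ is not proportional to a form over $K$. He proved this when every local component of every $l_i$ is proportional to a form over $K$. Density depends only on the point
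$$[f]=([l_1],\dots,[l_m])\in\prod_{v\in\cS}\mathbf P^{n-1}(K_v)^m,$$
and his theorem covers countably many such points.

\begin{thm}\label{D}
Suppose that $K$ is not a CM-field and $2\le m\le n$. The points $[f]$ for which $\overline{f(\OO^n)}\ne K_\cS$ lie in a countable union of sets of box dimension zero. In particular, they form a set of Hausdorff dimension zero.
\end{thm}

We do not prove the conjecture for every form; that would imply the $\cS$-adic analog of the Cassels--Swinnerton-Dyer conjecture. The examples in \S8 show that Theorem \ref{C} fails for $\#\cS=1$ and for CM-fields, and that its thin alternative does occur.

The proof of Theorem \ref{A} runs as follows. We expand $Y$ at one place and use the torus at a second place to steer orbits back to a compact set. This gives a compact system of positive entropy, from which we extract pairs of points differing along a single root $\alpha$ (\S3). When we then average over $T$, the mass may escape. However, the pairs force it to escape only into cusps whose Levi factor contains $\alpha$, and there the entropy can be recovered (\S4). We conclude in \S5 with two measure classification theorems of Einsiedler and Lindenstrauss \cite{EL15, EL19}. Theorems \ref{B} and \ref{C} require in addition an isolation argument (\S6), whose use of a central torus is modelled on Lindenstrauss and Weiss \cite{LW}.

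\section{Preliminaries: notation and reduction theory}

\subsection{Notation}
Algebraic groups are written in boldface. For a $K$-group, the corresponding italic letter denotes its group of $K_\cS$-points. The absolute values $|\cdot|_v$ are normalized so that the product formula holds. We fix an archimedean place $v_0$.

A \emph{root} $\beta$ is a root of some $G_v$ with respect to $T_v$, and $v$ is called its place. It has a root space $\mathfrak g_\beta$, a root group $U_\beta\cong K_v$ and a coroot $\beta^\vee$. For $t\in T$ put $\ell_\beta(t)=\log|\beta(t_v)|_v$. We use Weyl invariant scalar products, with roots at different places orthogonal.

\subsection{Heights}
Let $\mathbf D$ be a maximal $K$-split torus of $\G$. After conjugating $T$ we may assume that $D\subset T$. Fix a minimal parabolic $K$-subgroup $\mathbf P_0\supset\mathbf D$, with simple $K$-roots $\delta_i$, $i\in I$. If $I=\emptyset$, then $X$ is compact and the rest of this section is trivial.

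Let $\mathbf P_i\supset\mathbf P_0$ be the maximal parabolic subgroup obtained by omitting $\delta_i$. Put $\mathbf P_J=\bigcap_{i\in J}\mathbf P_i$ for $J\subset I$, so that $\mathbf P_\emptyset=\G$. Let $e_i\ne0$ be a $K$-rational vector in the top exterior power of $\Lie\mathcal R_u(\mathbf P_i)$. The group $\mathbf P_i$ acts on $e_i$ by a character $\chi_i$, which satisfies $(\chi_i,\delta_i)>0$ and $(\chi_i,\delta_j)=0$ for $j\ne i$. In the $\G$-module generated by $e_i$, the $\mathbf D$-weight $\chi_i$ has multiplicity one, and all other weights have the form $\chi_i-\delta_i-\sum n_j\delta_j$ with $n_j\ge0$.

Choose norms on this module at all places of $K$, standard at almost all places and $\Gamma$-invariant outside $\cS$. For $g\in G$ and $\gamma\in\G(K)$ put
$$h_i(g,\gamma)=\sum_{v\in\cS}\log\|g_v\gamma e_i\|_v+\sum_{v\notin\cS}\log\|\gamma e_i\|_v,\qquad d_i(g\Gamma)=-\inf_\gamma h_i(g,\gamma).$$
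By the product formula, $h_i(g,\gamma)$ depends only on $g$ and $\gamma\mathbf P_i(K)$.

Let $\mathfrak d$ be the real vector space dual to the character group of $\mathbf D$. Let $s:\mathfrak d\to\mathbf D(K_{v_0})\subset T$ be a continuous homomorphism with $\log|\chi(s(\theta))|_{v_0}=\chi(\theta)$ for all characters $\chi$. Define $\theta(x)\in\mathfrak d$ and $\lambda_i(x)\in\R$ by
$$\chi_i(\theta(x))=d_i(x),\qquad\lambda_i(x)=\delta_i(\theta(x))\qquad(i\in I).$$
We also use the continuous cocycle on $G\times G/P_i$ given by
$$\eta_i(g,g'P_i)=\sum_{v\in\cS}\log\frac{\|g_vg_v'e_i\|_v}{\|g'_ve_i\|_v}.$$

By reduction theory \cite[Ch.~5]{PR}, there are a compact set $\Omega_0\subset G$ and a finite set $\Xi\subset\G(K)$ such that every $x\in X$ can be written as
\begin{equation}\label{siegel}
x=g_0\,s(-\theta)\,\gamma_0\Gamma,\qquad g_0\in\Omega_0,\quad\gamma_0\in\Xi,\quad\delta_i(\theta)\ge0\ \text{ for all } i.
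\end{equation}

\begin{lem}\label{red}
\textup{(a)} In \eqref{siegel} we have $\theta(x)=\theta+O(1)$. The map $x\mapsto\theta(x)$ is continuous and proper, and the functions $d_i$ and $\lambda_i$ are bounded below. For $g$ in a compact set, $\theta(gx)-\theta(x)$ is bounded uniformly in $x$.

\textup{(b)} If $\lambda_i(x)$ is large, then $\xi_i(x)=g_0P_i\in G/P_i$ depends only on $x$. If $g$ lies in a compact set and $\lambda_i(x)$ is large in terms of this set, then
$$\xi_i(gx)=g\xi_i(x),\qquad d_i(gx)=d_i(x)-\eta_i(g,\xi_i(x)).$$
\end{lem}

\begin{proof}
Put $g_1=g_0s(-\theta)\gamma_0$. Then $h_i(g_1,\gamma_0^{-1})=-\chi_i(\theta)+O(1)$. If $\gamma\notin\gamma_0^{-1}\mathbf P_i(K)$, the $K$-rational vector $\gamma_0\gamma e_i$ has a non-zero coordinate of weight different from $\chi_i$. The product formula for this coordinate gives
$$h_i(g_1,\gamma)\ge-\chi_i(\theta)+\delta_i(\theta)-O(1).$$
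So $d_i(x)=\chi_i(\theta)+O(1)$. For large $\lambda_i(x)$ the infimum is attained at a single coset $\gamma\mathbf P_i(K)$, with a margin of $\lambda_i(x)-O(1)$, and $g_0P_i=g_1\gamma P_i$. All assertions now follow from the identity $h_i(gg_1,\gamma)=h_i(g_1,\gamma)+\eta_i(g,g_1\gamma P_i)$.
\end{proof}

\subsection{Returning to a compact set}
The next lemma is a variant of the return argument of Margulis and of Tomanov and Weiss \cite{TW}. Let $\rho\in\mathfrak d$ satisfy $\delta_i(\rho)=1$ for all $i$, and put $\varphi(x)=\max_i d_i(x)/\chi_i(\rho)$. The sets $\{\varphi\le c\}$ are compact.

\begin{lem}\label{return}
For each $w\in\cS$ there are a finite set $\Theta\subset T_w$ and a constant $c_0$ such that, whenever $\varphi(x)\ge c_0$, some $t\in\Theta$ satisfies $\varphi(tx)\le\varphi(x)-1$. In particular, every $T_w$-orbit meets $\{\varphi\le c_0\}$.
\end{lem}

\begin{proof}
The compact space $G_w/\mathbf P_0(K_w)$ is covered by the translates of the big cell by elements $n$ normalizing $T_w$. For $g_0$ in such a translate, each $g_0e_i$ has a non-zero component along $ne_i$. Take $b\in\mathbf D(K_w)$ with $|\chi_i(b)|_w>1$ for all $i$. A high power of $nbn^{-1}$ then expands all the vectors $g_0e_i$. By compactness, there is a finite $\Theta\subset T_w$ such that for every $g_0\in G$ some $t\in\Theta$ has $\eta_i(t,g_0P_i)\ge\chi_i(\rho)$ for all $i$.

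Choose $t$ in this way for the element $g_0$ of \eqref{siegel}. Let $c$ be so large that $\Theta$ changes each $d_i/\chi_i(\rho)$ by at most $c-1$. We need only consider the indices $i$ with $d_i(x)/\chi_i(\rho)\ge\varphi(x)-c$. For such an $i$, the vector $\theta'=\varphi(x)\rho-\theta(x)$ satisfies $\chi_i(\theta')=O(1)$ and $\chi_j(\theta')\ge0$ for all $j$. Since $\delta_i=\sum_ja_{ij}\chi_j$ with $a_{ij}\le0$ for $j\ne i$, we get $\delta_i(\theta')\le O(1)$. This means that $\lambda_i(x)\ge\varphi(x)-O(1)$. If $c_0$ is large, Lemma \ref{red}(b) gives $d_i(tx)\le d_i(x)-\chi_i(\rho)$.
\end{proof}

\section{Pairs of points along a root}

In \S\S3--5, $Y$ is a closed $T$-invariant set which is not thin. The sets
$$\Phi_N=\{t\in T:|\ell_\beta(t)|\le\sqrt N\text{ for all roots }\beta\}$$
form a F\o lner sequence in $T$. We give each of them its normalized Haar measure.

\begin{prop}\label{pairs}
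There are a root $\alpha$ and a compactly supported probability measure $\mu_0$ on $Y$ with the following property. Put $a=\alpha^\vee(2)$ if the place of $\alpha$ is archimedean, and $a=\alpha^\vee(1/p)$ if it lies over the prime $p$. Let
$$\nu_N=\frac1N\sum_{k=0}^{N-1}\int_{\Phi_N}(a^kt)_*\mu_0\,dt.$$
Then there are random variables $(z_N,u_N)\in Y\times G$ such that
\begin{enumerate}
\item[(i)] $z_N$ and $u_Nz_N$ both have law $\nu_N$;
\item[(ii)] the laws of $u_N$ are tight, and all their limits are concentrated on $U_\alpha\setminus\{e\}$.
\end{enumerate}
\end{prop}

\subsection{A compact system of positive entropy}
There are $x\in X$ and a small compact neighborhood $\Omega$ of $e$ such that $g\mapsto gx$ is injective on $\Omega$ and the image of $\Omega_Y=\{g\in\Omega:gx\in Y\}$ in $T\backslash G$ has positive upper box dimension. The space $T_v\backslash G_v$ is open in the product of the flag varieties of two opposite Borel subgroups. Hence, for some $v$ and some Borel subgroup $B\supset T_v$ of $G_v$, the image of $\Omega_Y$ in $B\backslash G_v$ has upper box dimension greater than some $\delta>0$. Choose $b\in T_v$ with $\ell_\beta(b)\le-1$ for all roots $\beta$ of $B$.

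Apply Lemma \ref{return} at a place $w\ne v$, with $c_0$ so large that $C=\{\varphi\le c_0\}$ contains $\Omega x$. For a positive integer $q$ we have $\varphi\le c_0+O(q)$ on $b^qC$. So for each $y\in C$ there is $\tau\in b^q\Theta_q$ with $\tau y\in C$, where $\Theta_q$ is the set of products of at most $O(q)$ elements of $\Theta$. Since $T$ is commutative, $\#\Theta_q$ grows polynomially in $q$. Fix $q$ with $\log\#\Theta_q<\delta q$.

Consider the shift $\sigma$ on the compact space of sequences
\begin{equation}\label{seq}
\omega=(y_m,\tau_m)_{m\ge0},\qquad y_m\in Y\cap C,\quad\tau_m\in b^q\Theta_q,\quad y_{m+1}=\tau_my_m.
\end{equation}
Every point of $\Omega_Yx$ begins such a sequence. Suppose that two sequences begin at $gx$ and $g'x$, with $g,g'\in\Omega_Y$, and that up to time $N$ they have the same $\tau_m$ and $\varepsilon$-close $y_m$. Here $\varepsilon$ is small in terms of $q$ and the injectivity radius of $C$. By induction, the conjugates of $g'g^{-1}$ by $\tau_{m-1}\cdots\tau_0$ stay close to $e$ for $m\le N$. The $v$-component of this product is $b^{qm}$. Therefore $Bg_v$ and $Bg'_v$ are at distance $O(e^{-qN})$. It follows that the topological entropy of $\sigma$ is at least $\delta q$.

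Apply the variational principle and pass to the natural extension. We obtain an ergodic measure $\PP$ of entropy greater than $\log\#\Theta_q$ on the space of two-sided sequences satisfying the conditions in \eqref{seq}. Let $\cB$ be the $\sigma$-algebra generated by $\tau=(\tau_m)_{m\in\Z}$. This factor has entropy at most $\log\#\Theta_q$, so $h(\cP\mid\cB)>0$ for some finite partition $\cP$.

Define $t_m\in T$ by $t_0=e$ and $t_{m+1}=\tau_mt_m$, so that $y_m=t_my_0$. Put $\bar\beta=\int\ell_\beta(\tau_0)\,d\PP$. This is additive in $\beta$, and almost surely
\begin{equation}\label{birk}
\ell_\beta(t_m)=m\bar\beta+o(|m|).
\end{equation}

\subsection{Asymptotic pairs}
The following lemma is a relative form of a construction of Blanchard, Host and Ruette \cite{BHR}.

\begin{lem}\label{past}
There is a countably generated $\sigma$-algebra $\cA_0\supset\cB$, different modulo $\PP$ from the Borel $\sigma$-algebra, with two properties. The $\sigma$-algebras $\cA_m=\sigma^{-m}\cA_0$ increase to the Borel $\sigma$-algebra. If $\omega,\omega'$ lie in the same atom of $\cA_0$, then $\operatorname{dist}(y_m,y'_m)\to0$ as $m\to-\infty$.
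\end{lem}

\begin{proof}
For a finite partition $\cQ$ write $\cQ_m=\sigma^{-m}\cQ$, and use $\cQ_{\le m}$ and $\cQ_{[1,N]}$ for the corresponding joins. All entropies in this proof are conditional on $\cB$. If $\cR$ is a finite refinement of $\cQ$, we claim that
\begin{equation}\label{pinsker}
H(\cQ_1\mid\cQ_{\le0}\vee\cR_{\le-k})\longrightarrow H(\cQ_1\mid\cQ_{\le0})=h(\cQ)\qquad(k\to\infty).
\end{equation}
The left side increases with $k$ and is at most $h(\cQ)$. Its sum over $0\le k<N$ equals
$$H(\cQ_{[1,N]}\mid\cR_{\le0})\ge Nh(\cR)-H(\cR_{[1,N]}\mid\cQ_{[1,N]})=Nh(\cQ)-o(N).$$
This proves \eqref{pinsker}.

Take finite partitions $\cP^1=\cP,\cP^2,\dots$ with diameters tending to $0$, and put $\cA_0=\cB\vee\bigvee_j\cP^j_{\le-k_j}$. Here $k_1=0$, and the other $k_j$ are chosen inductively. Apply \eqref{pinsker} to $\cQ=\bigvee_{i<j}\cP^i_{-k_i}$ and $\cR=\cQ\vee\cP^j$. For large $k_j$, adding $\cP^j_{\le-k_j}$ to the condition $\cQ_{\le0}$ lowers the entropy of $\cQ_1$ by at most $2^{-j}h(\cP)$. By monotonicity of conditional mutual information, the same holds for the coarser partition $\cP_1$. Thus $H(\cP_1\mid\cA_0)\ge h(\cP)/2>0$. The two properties are clear from the construction.
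\end{proof}

Let $\PP_m$ be the relatively independent joining of $\PP$ with itself over $\cA_m$. For $\PP_m$-almost every $(\omega,\omega')$, the two sequences have the same $\tau$ and are asymptotic in the past. As $C$ is compact, there is a unique $u=u(\omega,\omega')\in G$ with
$$y_0'=uy_0,\qquad t_jut_j^{-1}\to e\quad(j\to-\infty).$$
The law of $u^{(m)}=t_mut_m^{-1}$ under $\PP_m$ does not depend on $m$. By Lemma \ref{past}, $\PP_0(u\ne e)>0$.

If $\bar\beta\le0$, then almost surely $\ell_\beta(t_j)$ does not tend to $-\infty$ as $j\to-\infty$. For $\bar\beta<0$ this follows from \eqref{birk}, and for $\bar\beta=0$ from the recurrence of ergodic sums of mean zero \cite{At}. Decomposing $\log u^{(j)}$ into weight components for very negative $j$, we see that $u$ lies in the unipotent group $\exp\bigoplus_{\bar\beta>0}\mathfrak g_\beta$.

\subsection{Choice of the root}
Among the roots $\beta$ for which the $\beta$-component of $\log u$ is not $\PP_0$-almost surely zero, let $\alpha$ minimize $\bar\beta/|\beta|$. Then almost surely
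$$u\in V=\exp\bigoplus\{\mathfrak g_\beta:\bar\beta/|\beta|\ge\bar\alpha/|\alpha|\}.$$
By the strict triangle inequality, a root which is the sum of two roots of $V$ has ratio strictly larger than $\bar\alpha/|\alpha|$. So $V$ is a group, and the $\alpha$-component of the logarithm is a homomorphism $\pi_\alpha:V\to\mathfrak g_\alpha$. Moreover, every root $\beta\ne\alpha$ of $V$ satisfies
\begin{equation}\label{contract}
\frac{\ell_\beta(a)}{\ell_\alpha(a)}=\frac{(\beta,\alpha)}{(\alpha,\alpha)}<\frac{|\beta|}{|\alpha|}\le\frac{\bar\beta}{\bar\alpha}.
\end{equation}

\begin{lem}\label{nonzero}
$\pi_\alpha(u)\ne0$ holds $\PP_0$-almost surely.
\end{lem}

\begin{proof}
Call $\omega$ and $\omega'$ equivalent if $u(\omega,\omega')$ is defined and lies in $\ker\pi_\alpha$. This is a $\sigma$-invariant Borel equivalence relation. Let $p(\omega)$ be the conditional measure, given $\cA_0$, of the class of $\omega$. Then $p(\sigma^m\omega)$ is the conditional measure of this class given $\cA_m$.

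An atom of $\cA_0$ meets at most countably many classes in positive conditional measure. Applying the martingale theorem to each of them shows that $p(\sigma^m\omega)\to1$ almost everywhere on $\{p>0\}$. If $\PP(p>0)>0$, then ergodicity gives $p\circ\sigma^m\to1$ almost everywhere, and hence $p=1$ by invariance of $\PP$. This contradicts the choice of $\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{pairs}}
Let $\mu_0$ be the law of $y_0$. Choose $t=a^kt'$ at random, with $k$ uniform in $\{0,\dots,N-1\}$ and $t'$ uniform in $\Phi_N$. Independently, choose $\tau$ according to its law under $\PP$. The sequence $\ell_\alpha(t_m)$ has bounded steps and tends to $\pm\infty$ as $m\to\pm\infty$. So we can choose $m=m(t,\tau)$ measurably, with $\ell_\alpha(tt_m^{-1})$ uniformly bounded. Now choose $(\omega,\omega')$ according to $\PP_m$ conditioned on $\tau$, and put
$$z_N=ty_0,\qquad u_N=tut^{-1}=(tt_m^{-1})\,u^{(m)}\,(tt_m^{-1})^{-1}.$$
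Since $\cB\subset\cA_m$, both $\omega$ and $\omega'$ have law $\PP$ given $t$. As $u_Nz_N=ty_0'$, this proves (i).

By \eqref{birk}, for almost every $\tau$ we have $m=k\ell_\alpha(a)/\bar\alpha+o(N)$, uniformly in $t$. For fixed $\tau$ and $t'$, each value of $m$ arises from boundedly many $k$. Summing over $|m|=O(N)$, we get for every Borel set $W\subset G$
$$\operatorname{Prob}(u^{(m)}\in W)\le O(1)\,\PP_0(u\in W)+o(1).$$
So $u^{(m)}$ is tight in $V$ and, by Lemma \ref{nonzero}, $\pi_\alpha(u^{(m)})$ is tight in $\mathfrak g_\alpha\setminus\{0\}$. Conjugation by $tt_m^{-1}$ changes the size of this component by a bounded factor. For the other roots $\beta$ of $V$,
$$\ell_\beta(tt_m^{-1})=k\bigl(\ell_\beta(a)-\ell_\alpha(a)\bar\beta/\bar\alpha\bigr)+o(N),$$
which tends to $-\infty$ in probability by \eqref{contract}. This proves (ii). \qed

\section{Accumulation of mass in the cusps}

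The measures $\nu_N$ may tend to zero. Nevertheless, they yield a measure of positive entropy on a smaller homogeneous space.

\begin{prop}\label{levi}
After replacing $\Gamma$ by a $\G(K)$-conjugate, there exist
\begin{enumerate}
\item[(a)] a $K$-subgroup $\mathbf Q=\mathbf M\ltimes\mathbf R$ of $\G$, where $\mathbf R$ is unipotent and $\mathbf M$ is almost $K$-simple and split over every $K_v$, $v\in\cS$;
\item[(b)] a maximal split torus $A$ of $M$, and a closed $A$-invariant set $Z\subset Q/\Delta$, where $\Delta=Q\cap\Gamma$, whose image in $X$ lies in a translate of $Y$;
\item[(c)] an $A$-invariant probability measure on $\pi(Z)$ which has positive entropy for the value of some coroot at a rational number.
\end{enumerate}
Here $\pi$ denotes both the projection $Q\to M$ and the induced proper map $Q/\Delta\to M/\pi(\Delta)$.
\end{prop}

In the proof we pass to subsequences of $N$ without further mention.

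\subsection{Limit parabolic subgroups}
Assume that each $\lambda_i(z_N)$ converges in law on $\R\cup\{+\infty\}$. Choose $R_N\to\infty$ so slowly that the probabilities of $\lambda_i(z_N)>R_N/2$ and of $\lambda_i(z_N)>2R_N$ both tend to the limit mass at $+\infty$. Put
$$J(z)=\{i:\lambda_i(z)>R_N\},\qquad\xi(z)=(\xi_i(z))_{i\in J(z)}.$$
By Lemma \ref{red}(b), $\xi(z)$ is a point of the compact space $\mathcal F=\bigsqcup_{J\subset I}G/P_J$. The variable $\lambda_i(z_N)$ is tight on the event $i\notin J(z_N)$. If $g_N\in G$ is any tight sequence of random elements, then with probability tending to $1$
\begin{equation}\label{equiv}
J(g_Nz_N)=J(z_N),\qquad\xi(g_Nz_N)=g_N\xi(z_N).
\end{equation}

The measures $\nu_N$ are asymptotically $T$-invariant in total variation. Hence the law of $\xi(z_N)$ converges to a $T$-invariant measure on $\mathcal F$. Under iteration of a generic element of $T$, every point of $\mathcal F$ converges to a $T$-fixed point. By Poincar\'e recurrence, the limit measure is carried by the finitely many $T$-fixed points $nP_J$, $n\in\mathcal N_G(T)$.

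We identify such a point with the subgroup $P=nP_Jn^{-1}\supset T$, and denote its mass by $m_P$. Choose small disjoint neighborhoods of these points. Let $X_P=X_{P,N}$ be the set of $z$ with $\xi(z)$ in the neighborhood of $P$. Then $\nu_N|_{X_P}$ is asymptotically $T$-invariant, its mass tends to $m_P$, and $\xi\to P$ in measure on $X_P$.

\begin{lem}\label{drift}
If $m_P>0$, then $P$ contains both $U_\alpha$ and $U_{-\alpha}$.
\end{lem}

\begin{proof}
The variables $z_N$ and $u_Nz_N$ have the same law. By \eqref{equiv} and Proposition \ref{pairs}(ii), some $u\in U_\alpha\setminus\{e\}$ therefore moves $P$ to a $T$-fixed point. If $U_\alpha\not\subset P$, the $U_\alpha$-orbit of $P$ is $T$-equivariantly isomorphic to $U_\alpha$, and so it contains no fixed point other than $P$. Thus $U_\alpha\subset P$.

Write $P=nP_Jn^{-1}$. For $i\in J$, the number $\eta_i(a,nP_i)$ is the sum of $\ell_\beta(a)$ over the roots $\beta$ of the unipotent radical of $nP_in^{-1}$. Since $U_\alpha\subset P$, it is non-negative, and it vanishes exactly when $U_{-\alpha}\subset nP_in^{-1}$.

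Let $\Psi=\sum_{i\in I}d_i$. This function is bounded below, and is $O(\sqrt N)$ on $\Phi_N\operatorname{supp}\mu_0$. Telescoping in $k$ gives
\begin{equation}\label{tele}
\liminf_N\int\bigl(\Psi(az)-\Psi(z)\bigr)\,d\nu_N(z)\ge0.
\end{equation}
To compute the contribution of $X_P$, write
$$\sum_{i\in I}\chi_i=\sum_{i\in J}c_i^J\chi_i+\sum_{i\notin J}c_i^J\delta_i.$$
The last sum is dominant for the simple roots outside $J$, so its coefficients are non-negative. Taking the scalar product with $\delta_j$ then shows that $c_j^J>0$ for $j\in J$. Accordingly,
$$\Psi=\sum_{i\in J}c_i^Jd_i+\sum_{i\notin J}c_i^J\lambda_i.$$

For $i\notin J$, the integral of $\lambda_i(az)-\lambda_i(z)$ over $X_P$ tends to $0$. Indeed, this holds for the truncations of $\lambda_i$ by asymptotic invariance. The error of truncation is small because $\lambda_i$ is tight on $X_P$ and has bounded increments. For $i\in J$ we use Lemma \ref{red}(b). Altogether, the integral in \eqref{tele} converges to
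$$-\sum_Pm_P\sum_{i\in J}c_i^J\,\eta_i(a,nP_i).$$
So all terms with $m_P>0$ vanish, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{levi}}
Fix $P$ with $m_P>0$. Translating $Y$ and all our data by $n^{-1}$, we may assume that $P=P_J$. Write $\mathbf P_J=\mathbf L\ltimes\mathbf R$, where $\mathbf L$ is the standard Levi subgroup, and let $R^-$ be the opposite unipotent radical. Then $T\subset L$. By Lemma \ref{drift}, $U_\alpha\subset M$ for some almost $K$-simple factor $\mathbf M$ of $\mathbf L$. Put $\mathbf Q=\mathbf M\mathbf R$.

We condition on $z=z_N\in X_P$. By \eqref{equiv}, this event agrees with the event $u_Nz_N\in X_P$ up to probability $o(1)$. Write $\xi(z)=\varepsilon P$ with $\varepsilon\in R^-$, so that $\varepsilon\to e$ in probability. Define $\theta_J(z)\in\mathfrak d$ by
$$\chi_i(\theta_J(z))=d_i(z)\quad(i\in J),\qquad\delta_i(\theta_J(z))=0\quad(i\notin J).$$
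The difference $\theta(z)-\theta_J(z)$ is a linear function of the $\lambda_i(z)$, $i\notin J$, and so it is tight. The element $s_z=s(\theta_J(z))\in T$ is central in $L$. Put
$$\psi(z)=s_z\varepsilon^{-1}z.$$

By \eqref{siegel} and Lemma \ref{red}, $z=\varepsilon lrs_z^{-1}\gamma_0\Gamma$ with $r\in R$ and with $l\in L$ tight. Hence $\psi(z)\in lR\gamma_0\Gamma/\Gamma$. The orbits $R\gamma_0\Gamma/\Gamma$ are compact, so $\psi(z)$ is tight in the disjoint union of the finitely many orbits $P\gamma_0\Gamma/\Gamma$. Let $\mu$ be its limit law. With probability tending to $1$, conjugation by $s_z$ does not expand $R^-$. Since $\psi(z)=(s_z\varepsilon^{-1}s_z^{-1})s_zz$ and $s_zz\in Y$, the measure $\mu$ is carried by $Y$.

Let $g$ be either a fixed element of $T\cap M$ or the random element $u_N$. Write $g\varepsilon=\varepsilon'p$ with $\varepsilon'\in R^-$ and $p\in P$. Then $pg^{-1}\to e$ in probability, and $p=g$ if $g\in T$. By \eqref{equiv}, with probability tending to $1$,
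$$\psi(gz)=s_{gz}\,p\,s_z^{-1}\,\psi(z).$$
The group $M$ fixes $e_i$ for $i\in J$, so Lemma \ref{red}(b) gives $s_{gz}s_z^{-1}\to e$ in probability. Taking $g\in T\cap M$ shows that $\mu$ is $(T\cap M)$-invariant. Now take $g=u_N$ and use that $s_z$ is central modulo $R$. In the limit we obtain random variables $x,x',u$ such that
\begin{equation}\label{couple}
x\text{ and }x'\text{ have law }\mu,\qquad u\in U_\alpha\setminus\{e\},\qquad x'\in Rux.
\end{equation}

Restrict $\mu$ to a single $P$-orbit of positive mass. After conjugating $\Gamma$, this orbit is $P/(P\cap\Gamma)$. The subgroup $Q$ is normal in $P$, and $Q(P\cap\Gamma)$ is closed. We may therefore disintegrate $\mu$ and the coupling \eqref{couple} over the $Q$-orbits. On a typical orbit, both the invariance and \eqref{couple} persist. Translate this orbit to $Q/\Delta$ by an element of $L$. This replaces $T\cap M$ by a conjugate torus $A$, and we keep the names $\alpha$ and $a$ for the conjugates. Let $Z$ be the support of the resulting measure, and let $\bar\mu$ be the image of this measure under $\pi$.

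Suppose that $h_{\bar\mu}(a)=0$. Then the leafwise measures of $\bar\mu$ along $U_\alpha$ are trivial \cite[Theorem 7.6]{EL10}. Hence there is a conull set which contains no two points $y$ and $uy$ with $u\in U_\alpha\setminus\{e\}$; see \cite[\S6]{EL10}. This contradicts $\pi(x')=u\pi(x)$. \qed

\section{Proof of Theorem \ref{A}}

\subsection{Measure rigidity}
Let $\Sigma\ni\infty$ be a finite set of places of $\Q$. We need two results of Einsiedler and Lindenstrauss. The first is the part of their decomposition theorem which concerns the two factors that can carry entropy.

\begin{thm}[{\cite[Theorem 1.1]{EL15}}]\label{EL1}
Let $\mathbf M$ be an almost $\Q$-simple group and $\Lambda$ a $\Sigma$-arithmetic lattice in $\mathbf M(\Q_\Sigma)$. Let $A^\circ$ be a product of maximal $\Q_p$-split tori of some almost simple factors of the groups $\mathbf M(\Q_p)$, $p\in\Sigma$. Let $\mu$ be an $A^\circ$-invariant ergodic probability measure on $\mathbf M(\Q_\Sigma)/\Lambda$ with positive entropy for some element of $A^\circ$. Then there are an almost $\Q$-simple subgroup $\h$ and $g\in\mathbf M(\Q_\Sigma)$ such that $A^\circ$ normalizes $g\h(\Q_\Sigma)g^{-1}$ and one of the following holds:
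\begin{enumerate}
\item[(a)] $A^\circ\cap g\h(\Q_\Sigma)g^{-1}$ has rank one;
\item[(b)] $\operatorname{supp}\mu\supset gH'\Lambda/\Lambda$ for a finite index subgroup $H'$ of $\h(\Q_\Sigma)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{EL19}}]\label{EL2}
Let $\mathbf F=\h\ltimes\mathbf U$ be a perfect $\Q$-group, with $\h$ almost $\Q$-simple and $\mathbf U$ unipotent. Let $F'=H'\ltimes\mathbf U(\Q_\Sigma)$, where $H'$ has finite index in $\h(\Q_\Sigma)$. Let $\Lambda\subset F'$ be a $\Sigma$-arithmetic lattice such that the group generated by the unipotent elements is ergodic on $F'/\Lambda$. Let $A'\cong\Z^2$ be a discrete diagonalizable subgroup of $H'$ whose eigenvalues are positive at $\infty$ and are powers of $p$ at each finite $p\in\Sigma$.

If an $A'$-invariant ergodic probability measure on $F'/\Lambda$ projects to the Haar measure on the corresponding quotient of $H'$, then it is the Haar measure on a translate of $F_1\Lambda/\Lambda$, where $F_1$ has finite index in $\mathbf F_1(\Q_\Sigma)$ for a $\Q$-subgroup $\mathbf F_1\subset\mathbf F$.
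\end{thm}

We apply these theorems to the data of Proposition \ref{levi}, regarding $K$-groups as $\Q$-groups by restriction of scalars. It is harmless to replace $\Delta$ by a commensurable group. Let $\Sigma$ be the set of places below $\cS$, and let $\cS'$ be the set of all places above $\Sigma$. If $\cS'\ne\cS$, we replace $Z$ by its preimage in the compact extension
$$\Bigl(Q\times\prod_{v\in\cS'\setminus\cS}\mathbf Q(\OO_v)\Bigr)\Big/\mathbf Q(\OO),$$
which is open and closed in an $\cS'$-arithmetic quotient of $\mathbf Q$. The torus $A$ is unchanged, and the measure of positive entropy lifts. At the end we project the orbit that we find back to $Q/\Delta$.

\subsection{An orbit in $\pi(Z)$}
Let $A^\circ=\prod_{v\in\cS}A_v^\circ$, where $A^\circ_v$ is the maximal $\Q_p$-split subtorus of $A_v$ for $v\mid p$. Apply Theorem \ref{EL1} to an $A^\circ$-ergodic component of positive entropy of the measure on $\pi(Z)$. After translating $Z$ and conjugating $A$, we may assume that $g=e$.

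The Lie algebra $\mathfrak h$ of $\h$ is a $\Q$-subalgebra of the $K$-algebra $\mathfrak m=\Lie\mathbf M$. For $v\in\cS$ above $p$, let $\mathfrak h_v$ be the projection of $\mathfrak h\otimes\Q_p$ to $\mathfrak m\otimes_KK_v$. It is non-zero and semisimple. The centralizer of $A_v^\circ$ in $\mathfrak m\otimes_KK_v$ is abelian, so $\mathfrak h_v$ is generated by its $A_v^\circ$-weight spaces of non-zero weight. These lie in $\mathfrak h\otimes\Q_p$, because $A^\circ_v$ acts trivially at the other places. Therefore
\begin{equation}\label{split}
\mathfrak h_v\subset\mathfrak h\otimes\Q_p,\quad\text{and $\mathfrak h_v$ is isotropic, for every }v\in\cS.
\end{equation}

A maximal split torus which normalizes a semisimple group contains a maximal split torus of that group. So $A_v^\circ\cap\h(\Q_\Sigma)$ has positive rank for every $v\in\cS$. As $\#\cS\ge2$, case (a) of Theorem \ref{EL1} is excluded. Thus $\pi(Z)$ contains the orbit of $H'$ through the identity coset.

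We shrink $H'$ so that its unipotent elements generate a group which is ergodic on this orbit. Evaluating cocharacters at two different places of $\cS$ on powers of $2$ or of $p$, we obtain a subgroup $A'\subset A\cap H'$ as in Theorem \ref{EL2}. It acts ergodically on the orbit by the Mautner phenomenon.

\subsection{Lifting the orbit}
Since $\pi$ is proper, the Haar measure of this orbit lifts to an $A'$-invariant ergodic probability measure $\nu$ on $Z$. Let $\mathbf F=\h\ltimes\mathbf U$ be the normal closure of $\h$ in $\h\mathbf R$. It is perfect. The orbits of $F'$ in $H'R\Delta/\Delta$ are closed and $A'$-invariant, and they form a Hausdorff quotient. So $\nu$ is carried by one of them, say $rF'\Delta/\Delta$ with $r\in R$. As $\h$ is semisimple and acts trivially on $\mathbf R/\mathbf U$, we can choose $r$ to centralize $H'$.

After passing to finite index subgroups, Theorem \ref{EL2} applies to $r^{-1}\nu$. The resulting group $\mathbf F_1$ projects onto $\h$, so it contains an $\mathbf R(K)$-conjugate $\h_1$ of $\h$. Thus $Z$ contains a translate of the closed finite volume orbit of a finite index subgroup of $\h_1(\Q_\Sigma)$. This proves the first assertion of Theorem \ref{A}.

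For the second assertion, consider the subfield $K_0=\{c\in K:c\mathfrak h\subset\mathfrak h\}$. By \eqref{split}, $K_0\otimes\R$ contains all idempotents of $K\otimes\R$. So each archimedean place of $K_0$ has exactly one extension to $K$. Either $K_0=K$, or $K$ is a totally imaginary quadratic extension of the totally real field $K_0$. If $K$ is not a CM-field, it follows that $\mathfrak h$ is a $K$-subalgebra. Then $\h$ and $\h_1$ come from $K$-subgroups, which are isotropic at all $v\in\cS$ by \eqref{split}. \qed

\section{Proofs of Theorem \ref{C} and Theorem \ref{B}}

In this section $\G=\mathbf{SL}_n$ and $K$ is not a CM-field. Unipotent subgroups of $G_v$ are understood to be $K_v$-algebraic, and their dimensions are taken over $K_v$. We use two known facts.

\begin{enumerate}
\item[(R)] If $V\subset G$ is generated by unipotent subgroups of the groups $G_v$ and $y=g\Gamma$, then $\overline{Vy}=Hy$. Here $H\supset V$ has finite index in $g\h(K_\cS)g^{-1}$ for a connected $K$-subgroup $\h$. This is Tomanov's arithmetic form \cite[Theorem 1]{T00} of the theorem of Ratner \cite{Ra} and Margulis--Tomanov \cite{MT}.
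\item[(SW)] If $\beta$ is a root at an archimedean place, then every closed $TU_\beta$-invariant subset of $X$ is $U_{-\beta}$-invariant. This is a case of the theorem of Shah and Weiss \cite{SW}, extended to the $\cS$-adic setting in \cite[\S6.7]{T}.
\end{enumerate}

\subsection{A maximal homogeneous subset}

\begin{lem}\label{degen}
Let $Y'$ be closed and $T$-invariant. Let $\mathfrak v$ be a $K_v$-subalgebra of $\Lie G_v$, consisting of nilpotent matrices if $v$ is finite, and suppose that $\exp(\mathfrak v)y\subset Y'$. If $t_k\in T_v$ and $\Ad(t_k)\mathfrak v\to\mathfrak v'$, then $\exp(\mathfrak v')y'\subset Y'$ for some $y'\in\overline{Ty}$.
\end{lem}

\begin{proof}
Let $w\ne v$. By Lemma \ref{return} there are $t_k'\in T_w$ such that $t_k't_ky$ has a limit point $y'$. It has the required property because $t_k'$ centralizes $G_v$.
\end{proof}

Call $t\in T_v$ \emph{generic} if the numbers $\ell_\beta(t)$, for the roots $\beta$ at $v$, are distinct and non-zero. In that case $\Ad(t^k)\mathfrak v$ converges to a $T$-invariant subalgebra, namely the span of the leading weight components of the elements of $\mathfrak v$.

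Let $Y$ be closed, $T$-invariant and not thin. Let $d$ be the largest dimension of a unipotent subgroup of $G_{v_0}$ which has an orbit contained in $Y$. By Theorem \ref{A}, $d\ge1$. By Lemma \ref{degen}, this dimension is attained by a subgroup $V$ normalized by $T$. The set $\{y:Vy\subset Y\}$ is closed and $TV$-invariant. By (SW), it is invariant under the block subgroup $F\subset G_{v_0}$ generated by the root groups of $V$ and their opposites. Thus the maximal unipotent subgroups of $F$ have dimension $d$, and
$$Y_F=\{y:Fy\subset Y\}$$
is non-empty, closed and $TF$-invariant.

\begin{lem}\label{hull}
Let $y=g\Gamma\in Y_F$. Then $\overline{Fy}=H(y)y$, where $H(y)=g\h(K_\cS)g^{-1}$ for a semisimple $K$-group $\h$, and $H(y)_{v_0}=F$. At every place of $\cS$, the maximal unipotent subgroups of $H(y)$ have dimension $d$. If $w\ne v_0$ and $V\subset G_w$ is unipotent with $Vy\subset Y_F$, then $V\subset H(y)$.
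\end{lem}

\begin{proof}
Apply (R) to $F\times V$, where $V$ may be trivial. We obtain an orbit $Hy\subset Y$. Let $\mathfrak h$, $\mathfrak f$ and $\mathfrak t$ be the Lie algebras of $H_{v_0}$, $F$ and $T_{v_0}$.

Suppose that $\mathfrak h\not\subset\mathfrak f+\mathfrak t$. Then some element of $\mathfrak h$ has no component along the roots of $F$, but has a non-zero component along another root $\beta$. Take a generic $t\in T_{v_0}$ with $\ell_\beta(t)>0$. The limit of $\Ad(t^k)\mathfrak h$ contains $\mathfrak f$, and also a $t$-expanded root space outside $\mathfrak f$. Its $t$-expanded part is therefore the Lie algebra of a unipotent group of dimension greater than $d$. By Lemma \ref{degen} this is impossible.

So $\mathfrak f\subset\mathfrak h\subset\mathfrak f+\mathfrak t$, and the $K$-group $\h$ given by (R) is reductive. Its derived group has a closed orbit and contains $g^{-1}(F\times V)g$. Hence $\h$ is semisimple and $H_{v_0}=F$. This equality determines $\h$, which is therefore independent of $V$.

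Write $K^n=W_0\oplus W_1$, where $W_0$ is the space of $\h$-fixed vectors and $W_1$ is its invariant complement. Extending scalars to $K_{v_0}$, we see that $E=\operatorname{End}_\h(W_1)$ is a product of fields and that $\h=\mathbf{SL}_E(W_1)$. So each $\h(K_w)$ is a product of special linear groups over finite extensions of $K_w$. It has no proper subgroup of finite index, and its maximal unipotent subgroups have dimension $d$.
\end{proof}

\begin{lem}\label{block}
There is $y\in Y_F$ such that $H(y)$ is a block subgroup of $G$.
\end{lem}

\begin{proof}
Let $\Phi(y)$ be the set of roots $\beta$ at places other than $v_0$ with $U_\beta y\subset Y_F$. By Lemma \ref{hull}, this condition is equivalent to $U_\beta\subset H(y)$. Choose $y\in Y_F$ with $\Phi(y)$ maximal. The condition is closed and $T$-invariant, so $\Phi(y')=\Phi(y)$ for all $y'\in\overline{Ty}$.

Fix $w\ne v_0$. Apply Lemma \ref{degen} to $Y_F$, a maximal unipotent subgroup of $H(y)_w$, and the powers of a generic element. It shows that $\Phi(y)$ contains the roots of a unipotent group $V_w\subset G_w$ of dimension $d$ which is normalized by $T$.

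Let $\beta\in\Phi(y)$ have place $w$. By the Jacobson--Morozov theorem, a non-zero vector of $\mathfrak g_\beta$ belongs to an $\mathfrak{sl}_2$-triple in $\Lie H(y)_w$. By Kostant's conjugacy theorem \cite[Ch.~VIII, \S11]{Bou}, this triple is conjugate to the standard one by an element $r$ which is contracted to $e$ by $\beta^\vee(c)$ as $c\to0$. In particular, $rU_{-\beta}r^{-1}\subset H(y)$. Lemma \ref{degen} now gives $-\beta\in\Phi(y)$.

Thus $H(y)_w$ contains a block subgroup $F_w\supset V_w$. Both groups are semisimple, and $V_w$ is a maximal unipotent subgroup of each, even over the algebraic closure. So both have dimension $2d+\dim V_w/[V_w,V_w]$, and they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $Y$ be as in (a), and suppose that it is not thin. Take $y=g\Gamma$ and $H=H(y)$ from Lemma \ref{block}. It suffices to show that $H=G$. Suppose that $H\ne G$.

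At each place $v$, the blocks of $H_v$ and the set of remaining indices partition $\{1,\dots,n\}$ into at least two non-empty parts. Let $N\subset G$ be the block diagonal group of these partitions. Write $\Lie G=\Lie N\oplus\mathfrak q$, where $\mathfrak q$ is a sum of root spaces. Note the following property:
\begin{enumerate}
\item[($*$)] each root of $\mathfrak q$ takes only the values $0,\pm1$ on the coroots of $H$, and it takes the value $1$ on one of them.
\end{enumerate}

\emph{Step 1: a central unit.} In the notation of the proof of Lemma \ref{hull}, let $E'\subset\mathrm M_n(K)$ be the algebra generated by $E$ and the scalars on $W_0$. Then $g(E'\otimes K_\cS)g^{-1}$ consists of the diagonal matrices which are constant on the parts. In particular, no point of $Ny$ is primitive.

The parts at $v$ correspond to the places of $E'$ above $v$. Since $\#\cS\ge2$, Dirichlet's unit theorem gives an $\cS$-unit $\epsilon\in E'$ whose absolute values at any two places above the same $v\in\cS$ are different. Some power of $\epsilon^n/\det\epsilon$ lies in $\Gamma$. Its conjugate by $g$ is an element $c\in T$ which centralizes $N$, fixes every point of $Ny$, and satisfies $\ell_\beta(c)\ne0$ for all roots $\beta$ of $\mathfrak q$.

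For these roots consider the homomorphisms $\ell_\beta/\ell_\beta(c):T\cap H\to\R$. Choose $h\in T\cap H$ at which any two different ones take different values. Each group $T_w\cap H$ is ergodic on $Hy$, by strong approximation and the Mautner phenomenon. So we can choose $y_0\in Hy$ which is recurrent under $h$ and whose $(T_w\cap H)$-orbit is dense in $Hy$ for every $w\in\cS$.

\emph{Step 2: a transversal displacement.} Take primitive points $x_k\in Y$ tending to $y_0$. Write $x_k=\exp(q_k)n_ky_0$, where $n_k\to e$ in $N$ and $q_k\to0$ in $\mathfrak q$. Primitivity gives $q_k\ne0$. After passing to a subsequence and possibly inverting $c$, each $q_k$ has a non-zero component expanded by $c$. We have
$$c^mx_k=\exp(\Ad(c^m)q_k)\,n_ky_0.$$
Take the first $m$ for which $\Ad(c^m)q_k$ leaves a fixed small ball, and let $k\to\infty$. We obtain $\exp(q)y_0\in Y$, where $q\in\mathfrak q$ is non-zero and involves only roots with $\ell_\beta(c)>0$. In particular, $q$ is nilpotent.

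Let $\kappa$ be the maximum of $\ell_\beta(h)/\ell_\beta(c)$ over the roots occurring in $q$. Apply $h^mc^{-\lfloor\kappa m\rfloor}$ to $\exp(q)y_0$, along a sequence $m\to\infty$ with $h^my_0\to y_0$. In the limit we get $\exp(q')y_0\in Y$, where $q'\ne0$ involves only the roots attaining the maximum. By the choice of $h$, the functions $\ell_\beta$ of these roots are positively proportional on $T\cap H$. By ($*$), these roots have the same place $v$ and the same restriction $\beta_0$ to $T_v\cap H$.

\emph{Step 3: a larger group.} For $w\ne v$, the group $T_w\cap H$ centralizes $q'$. Hence $\exp(q')Hy\subset Y$. By ($*$), $\beta_0$ maps $T_v\cap H$ onto $K_v^*$. So
$$VHy\subset Y,\qquad\text{where }V=\exp(K_vq').$$
If $v\ne v_0$, then $Vy\subset Y_F$, and Lemma \ref{hull} gives $V\subset H$. This is false, since $q'\in\mathfrak q$.

If $v=v_0$, choose a positive system of roots of $F$ for which $\beta_0$ is dominant, and let $U\subset F$ be the corresponding maximal unipotent subgroup. For a root $\gamma$ of $U$ we have $\langle\beta_0+\gamma,\gamma^\vee\rangle\ge2$, so $[\mathfrak g_\gamma,q']=0$ by ($*$). Then $VU$ is unipotent of dimension $d+1$ and $VUy\subset Y$. This contradicts the definition of $d$, and proves (a).

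For (b), let $\{O_k\}$ be a countable base of non-empty open sets of $X$. Let $Y_k$ be the closure of the set of primitive points whose $T$-orbit avoids $O_k$. Then $Y_k\ne X$, so $Y_k$ is thin by (a). Every primitive point with non-dense orbit lies in some $Y_k$. \qed

\subsection{Proof of Theorem \ref{B}}\label{pfB}
Let $x=g\Gamma$. The algebra $E(g)$ is a product of number fields $L_j$ in which all places of $\cS$ split completely. No $L_j$ is a CM-field. Indeed, a subfield of a CM-field is CM or totally real, and if $K$ is totally real then so is $L_j$.

Identify $K^n$ with $\bigoplus_jL_j^{m_j}$. Put $G_j=\SL_{m_j}(L_j\otimes_K K_\cS)\subset G$ and $\Gamma_j=\Gamma\cap G_j$, and let $T_j$ be the diagonal group of $G_j$. The torus $g^{-1}Tg$ is a maximal split torus of
$$Z=\mathcal Z_G(E(g))=G\cap\prod_j\mathrm{GL}_{m_j}(L_j\otimes_K K_\cS).$$
So it meets $G_j$ in $g_j^{-1}T_jg_j$ for some $g_j\in G_j$. By the definition of $E(g)$, each point $x_j=g_j\Gamma_j$ is primitive over $L_j$. By Theorem \ref{C}, the orbit $T_jx_j$ is dense or has thin closure.

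Let $J$ be the set of $j$ for which $m_j\ge2$ and this orbit is dense. Put $H=g(\prod_{j\in J}G_j)g^{-1}$. This is a block subgroup. The orbit $Hx$ is closed, has finite volume and lies in $\overline{Tx}$. Since $T$ normalizes $H$, the set $\overline{Tx}=\overline{THx}$ is $H$-invariant.

The set $g^{-1}\overline{Tx}$ lies in the closed orbit $Z\Gamma/\Gamma$. For $j\notin J$, project it to the corresponding arithmetic quotient of $\mathrm{PGL}_{m_j}(L_j\otimes_K K_\cS)$. The image lies in finitely many torus translates of the image of $g_j^{-1}\overline{T_jx_j}$, and hence in a set which is thin over the maximal torus. Now $g^{-1}THg\backslash Z$ is the product, over $j\notin J$, of the quotients of these projective groups by their maximal tori. A finite product of sets of box dimension zero has box dimension zero. So $\overline{Tx}$ is thin over $TH$. \qed

\section{An application to decomposable forms}

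We prove Theorem \ref{D}. Call a set \emph{small} if it lies in a countable union of sets of box dimension zero. Smallness is preserved by countable unions, finite products and locally Lipschitz maps. Let $\Gamma=\SL_n(\OO)$.

\subsection{The case $m=n$}
Up to a factor in $K_\cS^*$, we have $f(z)=f_0(gz)$, where $f_0(z)=z_1\cdots z_n$ and $g\in G$. The point $[f]$ corresponds to $Tg\in T\backslash G$. Let $H$ be the group attached to $g\Gamma$ in \S\ref{pfB}.

Suppose that $H\ne\{e\}$. Then $H$ has a block of size at least two at every place. Choose $z\in\OO^n$ such that no coordinate of $gz$ vanishes at any place. Then $f_0(Hgz)=K_\cS$. Since $Hg\subset\overline{Tg\Gamma}$ and $f_0$ is $T$-invariant, the set $f(\Gamma z)$ is dense in $K_\cS$.

So if $f(\OO^n)$ is not dense, then $T_jx_j$ is non-dense for every $j$ with $m_j\ge2$. There are countably many possibilities for $E(g)$. For each of them, Theorem \ref{C}(b) confines every coset $T_jg_j$ to a small set. The point $[f]$ is obtained from the rows of the matrices $g_j$ by fixed linear maps and a permutation at each place. Hence $[f]$ lies in a small set.

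\subsection{The case $m<n$}
Suppose that $f(\OO^n)$ is not dense. By Zariski density, there is a basis $z_1,\dots,z_n\in\OO^n$ of $K^n$ such that, at every place, all $l_i(z_1)$ are non-zero and the forms $l_i$ are independent on the span of any $m$ basis vectors. The restriction of $f$ to the $\OO$-span of any $m$ basis vectors has non-dense values. By the previous case, and because $m\ge2$, each ratio $l_i(z_k)/l_i(z_1)$ lies in a small subset of $K_\cS$ which does not depend on $f$. These ratios and the basis determine $[f]$, and there are countably many bases. \qed

\section{Examples}

\subsection{One place}
Theorem \ref{A} fails for $\SL_2(\R)/\SL_2(\Z)$, where the geodesic flow has compact invariant sets of positive transversal dimension.

Theorem \ref{C} fails for $\SL_3(\R)/\SL_3(\Z)$, although the rank is two. The following family comes from \cite{Sh, LS}. For irrational $s$, let $\Lambda_s$ be the lattice given by the forms $(x,\ y+sx,\ z+sx)$. It is primitive. Subtracting the second form from the third, or the third from the second, gives
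$$\Lambda_s\in u_{32}(1)X_3\cap u_{23}(1)X_2.$$
Here $u_{ij}$ are the elementary matrices, and $X_i$ is the closed orbit of $\Z^3$ under the centralizer of the $i$-th coordinate projection. Every $t\in T$ has $|t_3/t_2|\le1$ or $|t_2/t_3|\le1$. So $T\Lambda_s$ lies in the closed null set
$$u_{32}([-1,1])X_3\cup u_{23}([-1,1])X_2.$$
We obtain a one-dimensional family of primitive non-dense orbits.

\subsection{CM-fields}
Let $K$ be a CM-field of degree at least six with maximal real subfield $K_0$, and let $\cS$ consist of the archimedean places. Tomanov \cite[\S8.2]{T} constructs a non-dense $T$-orbit in $\SL_2(K_\cS)/\SL_2(\OO)$ whose closure contains a closed orbit of $\SL_2(K_0\otimes\R)$. Its points are primitive, and its closure is not thin. So CM-fields must be excluded in Theorem \ref{C}.

\subsection{Thin orbit closures}
Let $n=2$ and $\#\cS=2$. A locally divergent orbit which is not closed consists of primitive points. By \cite[Theorem 1.2]{T}, its closure is a finite union of $T$-orbits and is not homogeneous. Thus the factor of dimension zero in Theorem \ref{B}, and the thin alternative in Theorem \ref{C}, cannot be removed.

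\begin{thebibliography}{99}

\bibitem{At} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) 13 (1976).

\bibitem{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 7 et 8, Hermann, 1975.

\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem{EK} M. Einsiedler and D. Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. 143 (2007).

\bibitem{EL10} M. Einsiedler and E. Lindenstrauss, \emph{Diagonal actions on locally homogeneous spaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10, 2010.

\bibitem{EL15} M. Einsiedler and E. Lindenstrauss, \emph{On measures invariant under tori on quotients of semisimple groups}, Ann. of Math. 181 (2015), 993--1031.

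\bibitem{EL19} M. Einsiedler and E. Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. IH\'ES 129 (2019); arXiv:1502.05133.

\bibitem{Ka} S. Kadyrov, \emph{Positive entropy invariant measures on the space of lattices with escape of mass}, arXiv:0912.0487.

\bibitem{Ki} W. Kim, \emph{On divergent on average trajectories for higher rank actions}, arXiv:2403.16559.

\bibitem{LS} E. Lindenstrauss and U. Shapira, \emph{Homogeneous orbit closures and applications}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{On sets invariant under the action of the diagonal group}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{M} G. A. Margulis, \emph{Problems and conjectures in rigidity theory}, in: Mathematics: frontiers and perspectives, Amer. Math. Soc., 2000.

\bibitem{MT} G. A. Margulis and G. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. 116 (1994).

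\bibitem{Mau} F. Maucourant, \emph{A nonhomogeneous orbit closure of a diagonal subgroup}, Ann. of Math. 171 (2010).

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Ra} M. Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. 77 (1995).

\bibitem{SW} N. Shah and B. Weiss, \emph{On actions of epimorphic subgroups on homogeneous spaces}, Ergodic Theory Dynam. Systems 20 (2000).

\bibitem{Sh} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011).

\bibitem{Shi} R. Shi, \emph{Convergence of measures under diagonal actions on homogeneous spaces}, arXiv:1103.1244.

\bibitem{ST} R. Shi and J. Tseng, \emph{Simultaneous dense and nondense orbits and the space of lattices}, arXiv:1408.3572.

\bibitem{T00} G. Tomanov, \emph{Orbits on homogeneous spaces of arithmetic origin and approximations}, Adv. Stud. Pure Math. 26 (2000), 265--297.

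\bibitem{T13} G. Tomanov, \emph{Locally divergent orbits on Hilbert modular spaces}, arXiv:1012.6006.

\bibitem{T} G. Tomanov, \emph{Closures of locally divergent orbits of maximal tori and values of homogeneous forms}, arXiv preprint, 2018.

\bibitem{TW} G. Tomanov and B. Weiss, \emph{Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. 119 (2003).

\end{thebibliography}

\end{document}
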